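\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb B}\newcommand{\bC}{\mathbb C}\newcommand{\bD}{\mathbb D}
\newcommand{\bI}{\mathbb I}\newcommand{\bL}{\mathbb L}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}\newcommand{\Gm}{\mathbb G_m}\newcommand{\hG}{\widehat{\mathbb G}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}\newcommand{\fX}{\mathfrak X}\newcommand{\fU}{\mathfrak U}
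\newcommand{\wX}{\widetilde X}\newcommand{\wR}{\widetilde R}\newcommand{\wA}{\widetilde A}
\newcommand{\wD}{\widetilde\Delta}\newcommand{\tx}{\tilde x}\newcommand{\ty}{\tilde y}
\newcommand{\LS}{\mathrm{LS}}\newcommand{\MIC}{\mathrm{MIC}}\newcommand{\Perfd}{\mathrm{Perfd}}
\newcommand{\per}{\mathrm{per}}\newcommand{\dR}{\mathrm{dR}}\newcommand{\HT}{\mathrm{HT}}
\newcommand{\et}{\mathrm{\acute et}}\newcommand{\Hsm}{\mathrm{H}\text{-}\mathrm{sm}}
\newcommand{\mup}{\mu_{p^\infty}}
\DeclareMathOperator{\Spa}{Spa}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\dlog}{dlog}

\title{The domain of the stacky $p$-adic Riemann--Hilbert correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a connected smooth proper rigid space over a complete algebraically closed field $C/\bQ_p$, with a lifting $\wX$ over $B_{\dR}^+$. We prove that the $v$-stacks of $\bB_{\dR}^+$-local systems on $X$ and of $t$-connections on $\wX$ are equivalent over an open locus defined by the periods of the spectral cover. This locus needs no formal model and contains the Hitchin-small locus of Liu--Ma--Nie--Qu--Wang. For curves, and in rank one, it is the largest star-shaped open set to which the pointed correspondence extends. For projective $\wX$ we also decide when the whole stacks of rank $r$ are equivalent over the Hitchin base: this happens exactly when the rank $r$ character variety of $X$ is finite.
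\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Over the complex numbers, the Riemann--Hilbert correspondence identifies the entire analytic moduli spaces of local systems and of flat bundles on a projective manifold. Its $p$-adic counterpart began, over discretely valued fields, with Scholze \cite{Sch1} and Liu--Zhu \cite{LZ}. Over an algebraically closed field $C$ it compares $\bB_{\dR}^+/t^n$-local systems on a smooth rigid space $X$ with $t$-connections on a lifting of $X$. The case $n=1$ is the $p$-adic Simpson correspondence \cite{Fal,AGT,Heu4}.

Both sides form $v$-stacks over the Hitchin base, by Heuer \cite{Heu3} and Yu \cite{Yu}. Their fibres over the origin are equivalent \cite{LMNQ}. Suppose that $X$ has a semi-stable model which lifts to $A_{\inf}$, or to a ramified version $A_{\inf,K}$. Then Liu, Ma, Nie, Qu and Wang \cite[Th.~1.1]{LMNQW} proved that the stacks are equivalent over the \emph{Hitchin-small locus}, on which the eigenvalues of the Higgs field have valuation greater than $\frac1{p-1}$ with respect to the model. This extended results for $n=1$ of Ansch\"utz--Heuer--Le Bras \cite{AHLB} and Sheng--Wang \cite{SW}. A version over Robba rings, again for small objects and liftable semi-stable models, is in \cite{CLWYZ}.

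Outside this locus the known comparisons involve a twist or concern only $C$-points. For curves and $n=1$, Heuer--Xu \cite{HX} showed that one stack is a twisted form of the other. Heuer--Petrov--Vologodsky announced a fully faithful functor on $C$-points (see \cite[Rem.~1.9]{LMNQW}). Bhatt \cite{Bha} describes his gerbe-twisted Simpson equivalence with Zhang, and sketches its $B_{\dR}^+$-deformation, which is work in progress with Heuer, Petrov and Vologodsky. This leaves two questions.

\emph{How far does the untwisted equivalence of stacks extend? When are the whole stacks equivalent?}

The second question is raised in \cite[Rem.~1.9]{LMNQW}. We answer the first for curves and for line bundles, and the second, over the Hitchin base, for all projective liftings.

\subsection{Main results}
We use the notation of \S\ref{ssec:notation}. Let $X$ be a connected smooth proper rigid space over $C$. Fix a lifting $\wX$ over $B=B_{\dR}^+$, and a point $\tx_0\in\wX(B)$ with reduction $x_0$. Such data always exist, by spreading out \cite[Cor.~13.16]{BMS}.

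\begin{thm}\label{thm:main}
\begin{enumerate}
\item The period-small locus $\cB_r^{\per}$ is a star-shaped open neighbourhood of the origin in the spectral base $\cB_r$. For $1\le n\le\infty$ there are canonical pointed equivalences
\[\rho_n:\MIC_r(\wX_n)|_{\cB_r^{\per}}\xrightarrow{\ \simeq\ }\LS_r(X,\bB_n)|_{\cB_r^{\per}}\]
over $\cB_r^{\per}$, compatible with reduction modulo powers of $t$.
\item Suppose that $\wX$ and $\tx_0$ come from a lifting over $A_{\inf,K}$ of a semi-stable model, as in \cite{LMNQW}, and from a logarithmic point of this lifting. Then every Hitchin-small object lies over $\cB_r^{\per}$, and $\rho_n$ extends the equivalence of \cite[Th.~1.1]{LMNQW}.
\end{enumerate}
\end{thm}

Here are the definitions. For $S\in\Perfd$, the groupoid $\LS_r(X,\bB_n)(S)$ consists of the locally free $\bB_n$-modules of rank $r$ on $X_{S,v}$. The groupoid $\MIC_r(\wX_n)(S)$ consists of the \emph{$t$-connections} on $\wX_{S,n}$: vector bundles $D$ of rank $r$ with an integrable map $\nabla:D\to D\otimes\Omega^1$ such that $\nabla(fm)=f\nabla m+t\,m\otimes df$. For $n=1$ these objects are $v$-bundles and Higgs bundles. Reduction modulo $t$ and the Hitchin fibrations of \cite{Heu3} map both stacks to
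\[\cA_r:S\longmapsto\bigoplus_{i=1}^rH^0(X_S,\mathrm{Sym}^i\Omega^1).\]
We call the image of an object its \emph{invariant}, and write it as a polynomial $a=\Theta^r+a_1\Theta^{r-1}+\dots+a_r$. Invariants lie in the \emph{spectral base} $\cB_r\subset\cA_r$ of \cite{CN}. This is the closed locus where $a$ factors as $\prod_k(\Theta-\lambda_k)$, with covectors $\lambda_k$, at every geometric point of $X_S$. We write $z\cdot a$ for the polynomial with roots $z\lambda_k$. A subset of $\cB_r$ is \emph{star-shaped} if it is stable under this scaling for $|z|\le1$. A morphism $\Phi$ from $t$-connections to local systems is \emph{pointed} if it is equipped with a natural isomorphism $x_0^*\Phi(D)\cong\tx_0^*D$.

Let $a\in\cB_r(F)$ be a geometric point. Its roots form a proper rigid space $Z_a\subset T^*X_F$; let $Z_a^0$ be the fibre over $x_0$. Pairing the tautological covector with the torsor of liftings to $\wX$ gives a class (Construction~\ref{con:period})
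\[\per(a)\in H_a\otimes_{\bZ_p}F,\qquad H_a=H^1_{\et}(Z_a,Z_a^0;\bZ_p).\]
Let $\|a\|$ be its norm with respect to the lattice $H_a$. The \emph{period-small locus} is
\[\cB_r^{\per}=\{a\in\cB_r:\ \|a\|<|p|^{1/(p-1)}\}.\]
It can be equal to the Hitchin-small locus, and it can be larger by the factor $p^{1/(p-1)}$ in every direction (Example~\ref{exam:tate}).

Call a Higgs bundle \emph{regular} if it is the direct image of a line bundle on a closed subspace of the cotangent bundle.

\begin{thm}\label{thm:max}
Let $\cU\subset\cB_r$ be open and star-shaped. Suppose that there is a pointed morphism $\MIC_r(\wX_1)|_{\cU}\to\LS_r(X,\bB_1)|_{\cU}$ over $\cU$ which, as a pointed morphism, is isomorphic to $\rho_1$ near the origin. Then every geometric point of $\cU$ which is the invariant of a regular Higgs bundle is period-small.

In particular, if $X$ is a curve or if $r=1$, then $\cB_r^{\per}$ is the largest star-shaped open set to which the system of pointed equivalences $(\rho_n)_n$ extends.
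\end{thm}

The next theorem allows arbitrary equivalences over the Hitchin base.

\begin{thm}\label{thm:whole}
Suppose that $\wX$ comes from a smooth projective $B$-scheme. For $r\ge1$ and $1\le n\le\infty$, the following are equivalent.
\begin{enumerate}
\item The whole stacks $\MIC_r(\wX_n)$ and $\LS_r(X,\bB_n)$ are equivalent over $\cA_r$.
\item There is a morphism $\MIC_r(\wX_n)\to\LS_r(X,\bB_n)$ over $\cA_r$.
\item Every $t$-connection of rank $r$ on $\wX_n$ has nilpotent Higgs field modulo $t$.
\end{enumerate}
These conditions do not depend on $\wX$. They imply the following one, and for $n=\infty$ they are equivalent to it.
\begin{enumerate}
\item[(4)] Up to isomorphism, $X$ carries only finitely many semisimple flat bundles of rank $r$.
\end{enumerate}
\end{thm}

Condition (4) says that the $\mathrm{GL}_r$-character variety of a complex form of $X$ is finite. So if $b_1(X)>0$, there is no equivalence over $\cA_r$ for any $r$ or $n$. If a complex form of $X$ has finite fundamental group, there is one for $n=\infty$ and every $r$. The first instance of this obstruction is Heuer's description of the $v$-Picard group as an extension which is in general non-split \cite{Heu2}.

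For $n=1$, giving up the agreement with $\rho_1$ allows us to improve the exponent $\frac1{p-1}$ for every semi-stable curve.

\begin{thm}\label{thm:curve}
Let $X$ be a curve with semi-stable model $\fX$, and let $\varepsilon>0$ be rational. The stacks of Higgs bundles and of $v$-bundles of rank $r$ on $X$ are equivalent over the locus
\[S\longmapsto\bigoplus_{i=1}^rp^{i\varepsilon}H^0\big(\fX_S,(\Omega^{1,\log}\{-1\})^{\otimes i}\big),\]
where $\{-1\}$ is the Breuil--Kisin--Fargues twist over $A_{\inf}$. For a Tate curve and $r=1$, the statement is false with $\varepsilon=0$.
\end{thm}

\begin{rmk}
Three points are not settled here. Theorem~\ref{thm:max} says nothing about invariants which carry no regular Higgs bundle. Theorem~\ref{thm:whole} is proved only for projective liftings. And we do not consider equivalences which fail to commute with the Hitchin fibrations.
\end{rmk}

\subsection{Strategy of the proofs and organization}
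We do not use a period sheaf. We pull a $t$-connection back along all local liftings of points of $X$ to $\wX$, and glue the results by parallel transport. The Taylor series of the transport diverges in general. It can still be summed once one chooses a value for $\exp(\lambda(v))$, for each eigenvalue $\lambda$ and each difference $v$ of two liftings. We call a coherent system of such choices an \emph{exponential} (\S\ref{sec:review}). We construct the transport in \S\ref{sec:transport}, and show in \S\ref{sec:local} that each exponential yields an equivalence.

The torsor of liftings is the Higgs--Tate torsor of Abbes--Gros \cite{AGT}. The idea of exponentiating it on the spectral cover is due to Heuer and Heuer--Xu \cite{Heu4,HX}. Theorem~\ref{thm:exp} is close in content to the work reported in \cite{Bha}, an exponential playing the role of a splitting of the gerbe. We prove it because we need it in families.

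In \S\ref{sec:period} we show that period-small points have a canonical exponential, and that its analytic continuation beyond them has monodromy. This gives Theorems~\ref{thm:main} and~\ref{thm:max}. Theorem~\ref{thm:whole} is proved in \S\ref{sec:whole}. It rests on a Schwarz lemma: along a ray in the Hitchin base, the invariant of a family of $v$-bundles over a disc has bounded derivative. Algebraic families of $t$-connections violate every such bound. Theorem~\ref{thm:curve} is proved in \S\ref{sec:curve}.

\subsection{Notations}\label{ssec:notation}
Let $C$ be a complete algebraically closed extension of $\bQ_p$, and put $\omega=|p|^{1/(p-1)}$. Let $\Perfd$ be the $v$-site of affinoid perfectoid spaces over $C$. Rigid spaces are viewed as $v$-sheaves, $X_S=X\times S$, and torsors are $v$-torsors. Differentials on $X_S$ are relative to $S$. A geometric point is a map from $\Spa(F,F^+)$ with $F$ complete and algebraically closed; we write just $F$ when $F^+=\cO_F$.

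We fix $t=\log[\epsilon]$ and use it to trivialize Tate twists. Put $\bB=\bB_{\dR}^+$, $B=\bB(C)$ and $\bB_n=\bB/t^n$, with $t^\infty=0$. Thus $\bB_1=\cO$. For $n<\infty$ and $U\in\Perfd$, the ring $\bB_n(U)$ is a Banach $\bQ_p$-algebra. An element of it has the same spectral radius as its reduction, and is determined by its values at geometric points. A \emph{lifting} $\wX$ is a compatible system of smooth liftings $\wX_n$ over $B/t^n$, and $\wX_{S,n}$ is the base change to $\bB_n(S)$. Objects of level $\infty$ on either side are the same as compatible systems of objects of finite level, since bases lift on affinoids.

Let $\Delta$ be the closed unit disc, $\hG\subset\Gm$ the open unit disc around $1$, and $\bD\subset\cO$ the union of the closed discs of radius less than $\omega$. There is an exact sequence
\begin{equation}\label{eq:log}
0\to\mup\to\hG\xrightarrow{\log}\cO\to0,
\end{equation}
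which $\exp$ splits over $\bD$. By compactness, $f\in\cO(U)$ lies in $\bD(U)$ if and only if $|f|<\omega$ at all rank one points of $U$.

\section{Review of spectral covers and $v$-bundles}\label{sec:review}
In \S\S\ref{sec:review}--\ref{sec:local}, $X$ is any smooth rigid space of dimension $d$ with a lifting $\wX$, not necessarily proper. Fix $S\in\Perfd$ and $a\in\cB_r(S)$. Let $Z_a\subset T^*X_S$ be the closed subsheaf of roots of $a$. Write $\pi:Z_a\to X_S$ for the projection and $\lambda$ for the tautological covector. For $U\to X_S$, put $Z_U=Z_a\times_{X_S}U$.

\begin{lem}\label{lem:spectral}
\begin{enumerate}
\item The polynomial $a$ factors as $\prod_{k=1}^r(\Theta-\lambda_k)$ locally on $X_{S,v}$.
\item Let $U\to X_S$ be \'etale, or let $U$ be perfectoid. Every $\mup$-torsor on $Z_U$ is trivial \'etale locally on $U$.
\item If $X$ is connected and $S=\Spa(F,\cO_F)$ is a geometric point, then each connected component of $Z_a$ surjects onto $X_F$.
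\end{enumerate}
\end{lem}
\begin{proof}
In local coordinates, $(\lambda_k)_k\mapsto\prod_k(\Theta-\lambda_k)$ is a finite morphism of affine spaces. Its pullback $Y\to X_S$ along $a$ is quasi-compact and surjective, hence a $v$-cover. This proves (1). The space $Z_a$ is the union of the $r$ images of $Y$. So $\pi$ is qcqs, and its geometric fibres are finite sets of geometric points. Now (2) follows from the continuity of \'etale cohomology \cite[Prop.~14.9]{Sch3}. In (3), some irreducible component of $Y$ surjects onto $X_F$, and $Z_a$ is already the union of the $r$ images of this component.
\end{proof}

Let $x:U\to X_S$ with $U\in\Perfd$. A \emph{lift} of $x$ is a $\bB(U)$-point $\tx$ of $\wX_S$ reducing to $x$. Lifts exist locally on $U$, by smoothness. Two lifts $\tx,\ty$ define a tangent vector
\[v(\tx,\ty)\in x^*T_X,\qquad df\longmapsto t^{-1}(\ty^*f-\tx^*f)\bmod t.\]
These vectors satisfy the cocycle relation. So there is an $\cO$-torsor $\ell$ on $T^*X_S$ with a local section $[\tx]$ for each lift, such that
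\[[\ty]-[\tx]=\lambda(v(\tx,\ty)).\]
Let $\ell_a$ be its restriction to $Z_a$.

\begin{dfn}\label{dfn:exp}
An \emph{exponential} of $a$ is a $\hG$-torsor $\cP$ on $Z_a$ with a map $\log:\cP\to\ell_a$ which is equivariant for \eqref{eq:log}. A \emph{frame} of $\cP$ at $x:U\to X_S$ is a pair $(\tx,e)$, where $\tx$ is a lift of $x$ and $e\in\cP(Z_U)$ satisfies $\log e=[\tx]$.
\end{dfn}

By Lemma~\ref{lem:spectral}(2), frames exist \'etale locally on $U$, and any two exponentials are isomorphic \'etale locally on $X_S$. A reduction $\ell^+\subset\ell_a$ of the structure group to $\bD$ gives an exponential $\exp_*\ell^+$. For this exponential, each lift with $[\tx]\in\ell^+$ has a canonical frame, and the ratio of two such frames is $\exp(\lambda(v(\tx,\ty)))$.

\begin{construction}\label{con:chart}
A \emph{chart} $\psi$ consists of an \'etale map $V=\Spa(R,R^+)\to X_S$ and units $T_1,\dots,T_d$ of the lifting $\wR$ of $R$ given by $\wX_S$. We require the $T_i$ to define a map from $V$ to the affinoid torus over $S$ which is a composite of rational embeddings and finite \'etale maps. Put $\partial_i=T_i\,\partial/\partial T_i$.

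Adjoining all $p$-power roots of the $T_i$ gives an affinoid perfectoid $V_\infty\to V$. It is a torsor under $\Gamma=\bZ_p^d$, with generators $\gamma_i$, and
\[R_\infty:=\cO(V_\infty)=\widehat{\bigoplus}_{\alpha\in(\bZ[1/p]\cap[0,1))^d}R\,T^\alpha.\]
There is a unique lift $\tx_\psi$ of $V_\infty\to V$ with $T_i\mapsto[T_i^\flat]$. It embeds $\wR$ in $\bB(V_\infty)$, and $\gamma_i$ acts on $\wR$ by $\exp(t\partial_i)$.

We say that $a$, or an object with invariant $a$, is \emph{$\psi$-small} if $\lambda(\partial_i)\in\bD(Z_V)$ for all $i$. Adjoining $p^m$-th roots of the $T_i$ multiplies the $\lambda(\partial_i)$ by $p^m$. Hence $X_S$ is covered by charts for which $a$ is small.

Let $(D,\nabla=\sum_i\nabla_i\otimes\dlog T_i)$ be a $\psi$-small $t$-connection over $\wR/t^n$, with $n<\infty$. The operator $\nabla_i$ has spectral radius less than $\omega$ on $D/t$, by Cayley--Hamilton, and hence also on $D$. So $\gamma_i=\exp(\nabla_i)$ defines a continuous semilinear action of $\Gamma$ on $D$. Let $\Phi_\psi(D)$ be the $\bB_n$-local system on $V$ obtained by descending $D\otimes_{\wR}\bB(V_\infty)$ with the diagonal action.
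\end{construction}

We use the following results, with signs normalized by $\Phi_\psi$. Let $\HT$ be the Hodge--Tate map from $\cO$-torsors to $1$-forms.

\begin{thm}[{\cite[Th.~1.5, Cor.~1.9, Th.~1.10]{Heu3}, \cite[\S3]{HX}}]\label{thm:heuer}
\begin{enumerate}
\item Every $v$-bundle $\bL$ on $X_S$ is \'etale locally of the form $\Phi_\psi(E,\theta)$, for a chart $\psi$ and a $\psi$-small Higgs bundle $(E,\theta)$.
\item The maps $\theta\otimes1$ glue to a Higgs field $\theta_{\bL}$ on $\bL$, functorial in $\bL$, $X$ and $S$. Its characteristic polynomial is the invariant of $\bL$. It vanishes if and only if $\bL$ comes from an analytic vector bundle. If $\bL$ is the line bundle induced from a $\hG$-torsor $\cP$, then $\theta_{\bL}=\HT(\log_*\cP)$.
\item A $v$-bundle on a connected smooth rigid space is analytic if it is so on a non-empty open subset.
\end{enumerate}
\end{thm}

\section{Parallel transport between frames}\label{sec:transport}
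Fix $n<\infty$, an exponential $\cP$ of $a$, and a $t$-connection $D$ on $\wX_{S,n}$ with invariant $a$. Let $(\tx,e)$ and $(\ty,ge)$ be frames at $x:U\to X_S$. Thus $g\in\hG(Z_U)$ and $\log g=\lambda(v(\tx,\ty))$. We shall define an isomorphism $\tau:\ty^*D\to\tx^*D$.

Suppose that $x$ factors through a chart on which $D$ is free. Put $Q=\bB_n(U)[W_1,\dots,W_d]$ and consider the ring map
\[\wR\to Q,\qquad f\mapsto\sum_J\tx^*(\partial^Jf)\frac{(tW)^J}{J!}.\]
Evaluation at $W=0$ gives $\tx^*$. Evaluation at $W=w$, where $w_i=t^{-1}\log(\ty^*T_i/\tx^*T_i)$, gives $\ty^*$. The derivation $\partial/\partial W_i$ extends $t\partial_i$. So the $\nabla_i$ extend to an ordinary integrable connection on $D_Q=D\otimes_{\wR}Q$.

\subsection{The case of a geometric point}
Let $U=\Spa(F,F^+)$. Let $(\widehat\cO,\mathfrak m)$ be the completed local ring of $\wX_F$ at $x$. It is the power series ring over $\bB(F)$ in $u_i=\log(T_i/\tx^*T_i)$. Setting $W_i=u_i/t$ identifies $Q$ with $\widehat\cO[\mathfrak m/t]/t^n$, and the connection on $D_Q$ with $t^{-1}\nabla$. Hence $Q$ and $D_Q$ depend only on $x$, and each lift of $x$ is a point of $Q$. Moreover $\Spec(Q/t)$ is an affine space under the tangent space at $x$.

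For each root $\lambda$ of $a$ at $x$, choose $f_\lambda\in Q$ whose reduction is an affine function with linear part $\lambda$. Put
\[M_\lambda=\{m\in D_Q:\ \nabla_im=(\partial f_\lambda/\partial W_i)\,m\text{ for all }i\}.\]

\begin{lem}\label{lem:decomp}
Each $M_\lambda$ is a finite free $\bB_n(F)$-module, and $\bigoplus_\lambda M_\lambda\otimes_{\bB_n(F)}Q\to D_Q$ is an isomorphism.
\end{lem}
\begin{proof}
Decompose $x^*(D/t)=\bigoplus_\mu E_\mu$ into generalized eigenspaces of the Higgs field $\theta$. The module $M_\lambda$ is $H^0$ of the Koszul complex of the operators $\nabla_i-\partial f_\lambda/\partial W_i$. Modulo $t$ these operators are
\[\partial/\partial W_i+\theta_i-\lambda(\partial_i)\quad\text{on}\quad\textstyle\bigoplus_\mu E_\mu[W].\]
For $\mu\ne\lambda$, one of them is a non-zero scalar plus a locally nilpotent operator, so that summand is acyclic. For $\mu=\lambda$, the polynomial automorphism $\exp(\sum_i(\theta_i-\lambda(\partial_i))W_i)$ conjugates them to the $\partial/\partial W_i$. So modulo $t$ the cohomology is concentrated in degree $0$, and an $F$-basis of it is an $F[W]$-basis of $E_\lambda[W]$.

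The Koszul complex is a bounded complex of free modules over the Artin local ring $\bB_n(F)$. Therefore $M_\lambda$ is free and its formation commutes with reduction. The map in the statement is thus a map of finite free $Q$-modules which is bijective modulo $t$.
\end{proof}

There is a unique $\tilde g_\lambda\in\bB_n(F)$ lifting $g(\lambda)$ with $\log\tilde g_\lambda=f_\lambda(\ty)-f_\lambda(\tx)$. Using Lemma~\ref{lem:decomp}, define
\begin{equation}\label{eq:tau}
\tau(m(\ty))=\tilde g_\lambda\,m(\tx)\qquad(m\in M_\lambda).
\end{equation}
Any other choice of $f_\lambda$ is $f_\lambda+c+th$, with $c$ constant and $h\in Q$. It multiplies $M_\lambda$ by $\exp(th)$, and $\tilde g_\lambda$ by $\exp(th(\ty)-th(\tx))$. So $\tau$ does not depend on any choice. By \eqref{eq:tau}, it satisfies the cocycle relation for three frames. It is functorial in $D$ and $F$, and compatible with reduction in $n$.

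\subsection{The general case}
\begin{prop}\label{prop:transport}
For any $U$ there is a unique isomorphism $\tau:\ty^*D\to\tx^*D$ which is given by \eqref{eq:tau} at every geometric point. If $\lambda(v(\tx,\ty))\in\bD(Z_U)$ and $g=\exp(\lambda(v(\tx,\ty)))$, then in a chart
\begin{equation}\label{eq:taylor}
\tau(m(\ty))=\sum_{k\ge0}\frac1{k!}\Big(\big(\textstyle\sum_iw_i\nabla_i\big)^km\Big)(\tx)\qquad(m\in D).
\end{equation}
\end{prop}
\begin{proof}
Uniqueness is clear, so we may work $v$-locally on $U$. We may then assume that $x^*a=\prod_k(\Theta-\lambda_k)$. Lift $\lambda_k(\partial_i)$ to $\lambda_{ki}\in\bB_n(U)$. Let $\bB_n(U)[\Theta_1,\dots,\Theta_d]$ act on $D_Q$ by $\Theta_i=\nabla_i$, and let $I_k$ be the ideal generated by the $\Theta_i-\lambda_{ki}$.

Let $P\subset D_Q$ be the $\bB_n(U)[tW]$-submodule generated by $D$. It is stable under the $\nabla_i$. Filter it first by the $t$-adic filtration of $D_Q$ and then by the degree in $W$. This filtration is finite. Its graded pieces are sums of copies of $x^*(D/t)$, on which $\Theta_i$ acts as $\theta_i$. The product $I_1\cdots I_r$ kills $x^*(D/t)$, as one sees by triangularizing at geometric points. So $(I_1\cdots I_r)^N$ kills $P$ for some $N$.

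Given a point of $U$, partition $\{1,\dots,r\}$ according to the values of the $\lambda_k$ there. After shrinking $U$ around this point, the following hold. If $k,l$ lie in different classes, then $I_k+I_l=(1)$. If they lie in the same class, then $g(\lambda_k)/g(\lambda_l)\in1+p^2\cO^+$. The first property gives $P=\bigoplus_jP_j$, indexed by the classes, with $P_j$ killed by $\prod_{k\in j}I_k^N$.

For each class $j$, choose $g_j\in\bB_n(U)$ lifting one of the $g(\lambda_k)$ with $k\in j$. Put
\[A_j=\sum_iw_i\nabla_i-\log g_j,\qquad c_k=\sum_iw_i\lambda_{ki}-\log g_j\quad(k\in j).\]
The reduction of $c_k$ lies in $p^2\cO^+$, and $A_j|_{P_j}$ is killed by the polynomial $q_j=\prod_{k\in j}(\Theta-c_k)^N$. In the finite free Banach algebra $\bB_n(U)[\Theta]/q_j$, the element $\Theta$ has spectral radius at most $|p|^2<\omega$. So $\exp(\Theta)$ converges there, and defines $\exp(A_j)$ on $P_j$ as a polynomial in $A_j$. Put $G=\bigoplus_jg_j\exp(A_j)$, and define $\tau(m(\ty))=(Gm)(\tx)$ for $m$ in a basis of $D$.

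Now specialize to a geometric point. For a root $\lambda=\lambda_k$ with $k\in j$, take $f_\lambda=\sum_i\lambda_{ki}W_i$. On $M_\lambda\otimes Q$ we have $\nabla_i=\lambda_{ki}+\partial/\partial W_i$. So Lemma~\ref{lem:decomp} is the decomposition into generalized eigenspaces of the $\nabla_i$, and $A_j=c_k+\sum_iw_i\,\partial/\partial W_i$ on this summand. On the corresponding part of $P$, the map $G$ is therefore the restriction of
\[m\otimes h(W)\longmapsto g_j\exp(c_k)\,m\otimes h(W+w).\]
The element $g_j\exp(c_k)$ lifts $g(\lambda)$ and has logarithm $f_\lambda(w)$, so it equals $\tilde g_\lambda$. Setting $W=0$ gives \eqref{eq:tau}.

Under the last hypothesis of the proposition, the same argument works with a single class and $g_j=1$. This gives \eqref{eq:taylor}.
\end{proof}

\section{The local correspondence and its gluing}\label{sec:local}
The first result is a standard decompletion argument; compare \cite{Yu} and \cite[\S4]{LMNQW}.

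\begin{prop}\label{prop:local}
Let $\psi$ be a chart and $n<\infty$.
\begin{enumerate}
\item The functor $\Phi_\psi$ is fully faithful on $\psi$-small $t$-connections.
\item Its essential image contains every $\bB_n$-local system $\bL$ with $\bL/t\cong\Phi_\psi(E,\theta)$, where $(E,\theta)$ is $\psi$-small and $E$ is free.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Gamma_0=\bZ^d\subset\Gamma$. We claim that for any $\psi$-small Higgs bundle $E$,
\begin{equation}\label{eq:vanish}
H^*(\Gamma_0,E\otimes_R(R_\infty/R))=0.
\end{equation}
Write $R_\infty/R=\bigoplus_{i=1}^dN_i$, where $N_i$ is the closed span of the $T^\alpha$ whose first non-zero exponent is $\alpha_i$. On $E\,T^\alpha\subset E\otimes N_i$ we have $\gamma_i-1=(\zeta-1)+\zeta(\exp\theta_i-1)$, for a $p$-power root of unity $\zeta\ne1$. Here $|\zeta-1|\ge\omega$, while $\exp\theta_i-1$ has spectral radius less than $\omega$. The geometric series gives an inverse of $\gamma_i-1$ which is bounded independently of $\alpha$. So $\gamma_i-1$ is bijective on $E\otimes N_i$, which proves the claim.

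For Item (1): If $D,D'$ are $\psi$-small, so is $H=\Hom(D,D')$. The quotient $(H\otimes\bB(V_\infty))/H$ is a successive extension of copies of $(H/t)\otimes(R_\infty/R)$. By \eqref{eq:vanish}, $(H\otimes\bB(V_\infty))^\Gamma=H^\Gamma=H^{\nabla=0}$.

For Item (2): The sheaf $\cO$ is acyclic on $V_\infty$. So a basis of $E$ lifts to a basis of $\bL(V_\infty)$. Let $c_\gamma$ be the matrix of $\gamma\in\Gamma_0$. Suppose that $c_\gamma=a_\gamma+t^kb_\gamma$, where $a_\gamma$ has entries in $\wR$; this holds for $k=1$. If $k<n$, the relation $c_{\gamma\delta}=c_\gamma\gamma(c_\delta)$ shows that $\gamma\mapsto b_\gamma a_\gamma^{-1}$ is a cocycle with values in $\End(E)\otimes(R_\infty/R)$. By \eqref{eq:vanish} it is a coboundary. So a change of basis of the form $1+t^kh$ replaces $k$ by $k+1$.

We thus reach a basis whose $\wR$-span $D$ is stable under $\Gamma_0$. The operators $\gamma_i-1$ have spectral radius less than $\omega$ on $D$, since they do on $D/t=E$. The commuting operators $\nabla_i=\log\gamma_i=\lim_m(\gamma_i^{p^m}-1)/p^m$ satisfy the Leibniz rule for $t\partial_i$, and $\gamma_i=\exp\nabla_i$. As $\Gamma_0$ is dense in $\Gamma$, we get $\bL\cong\Phi_\psi(D)$.
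\end{proof}

\begin{thm}\label{thm:exp}
Let $\cP$ be an exponential of $a\in\cB_r(S)$, and let $1\le n\le\infty$. There is an equivalence $\rho_\cP$ from $t$-connections on $\wX_{S,n}$ with invariant $a$ to $\bB_n$-local systems on $X_S$ with invariant $a$. Each frame $(\tx,e)$ gives an isomorphism $x^*\rho_\cP(D)\cong\tx^*D$. The construction is compatible with isomorphisms of exponentials, base change in $S$, \'etale localization on $X_S$, and reduction in $n$.
\end{thm}
\begin{proof}
We may assume $n<\infty$. The maps $x:U\to X_S$ which admit a frame form a covering sieve. The transports satisfy the cocycle relation and commute with pullback, because they do so at geometric points. So the modules $\tx^*D$ descend to a local system $\rho_\cP(D)$ with the stated compatibilities.

Let $\psi$ be a chart for which $a$ is small. We have $v(\tx_\psi,\gamma_i^*\tx_\psi)=\partial_i$. So $[\tx_\psi]$ generates a reduction of $\ell_a|_{Z_V}$ to $\bD$, which gives an exponential $\cP_\psi$. Using the canonical frame of $\tx_\psi$, formula \eqref{eq:taylor} shows that $\gamma_i$ acts on $\tx_\psi^*D$ by $\exp(\nabla_i)\otimes\gamma_i$. Thus $\rho_{\cP_\psi}=\Phi_\psi$. Since $\cP\cong\cP_\psi$ locally, $\rho_\cP\cong\Phi_\psi$ \'etale locally on $V$, for \emph{every} such chart.

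It follows that $\rho_\cP(D)$ has invariant $a$, and that $\rho_\cP$ is a fully faithful morphism of stacks on $X_{S,\et}$ (Proposition~\ref{prop:local}(1)). It is locally essentially surjective by Theorem~\ref{thm:heuer}(1) and Proposition~\ref{prop:local}(2). Hence it is an equivalence.
\end{proof}

\begin{rmk}\label{rmk:twist}
Let $n=1$. The sheaf $\pi_*\mup$ acts on a Higgs bundle $E$ with invariant $a$: a section $g$ acts by $g(\lambda)$ on the generalized eigenspace of $\lambda$. By Lemma~\ref{lem:spectral}(2), a $\mup$-torsor $\zeta$ on $Z_a$ therefore defines a twist $E\otimes\zeta$. This is the tensor product of $E$, over the spectral cover, with the line bundle attached to $\zeta$. By \eqref{eq:tau}, the transport from $(\tx,ge)$ to $(\tx,e)$ is the action of $g$. Hence
\[\rho_{\cP\otimes\zeta}(E)=\rho_\cP(E\otimes\zeta),\]
compatibly with frames and with tensor products of torsors.
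\end{rmk}

\section{The period-small locus: Proofs of Theorems \ref{thm:main} and \ref{thm:max}}\label{sec:period}
From now on $X$ is connected and proper, and $\tx_0$ is fixed. A torsor on $Z_a$ is \emph{pointed} if it is given a section over $Z_a^0$. We point $\ell_a$ by $[\tx_0]$.

\begin{construction}\label{con:period}
Let $a\in\cB_r(F)$ be a geometric point. By Lemma~\ref{lem:spectral}(3), $H^0_{\et}(Z_a,Z_a^0;\bZ/p^m)=0$. So the finitely generated $\bZ_p$-module $H_a$ is free. The primitive comparison theorem holds for all proper rigid spaces \cite[Th.~3.17]{Sch2}. Applied to $Z_a$ and $Z_a^0$, it gives an almost isomorphism
\[R\Gamma_{\et}(Z_a,Z_a^0;\bZ_p)\otimes\cO_F\to R\Gamma_v(Z_a,Z_a^0;\cO^+).\]
As $\bD=\bigcup_{s>1/(p-1)}p^s\cO^+$, we obtain
\begin{equation}\label{eq:prim}
H^1_v(Z_a,Z_a^0;\cO)=H_a\otimes F,\qquad H^1_v(Z_a,Z_a^0;\bD)=H_a\otimes\bD(F),
\end{equation}
and the corresponding groups $H^0$ vanish. The groups \eqref{eq:prim} classify pointed torsors. We let $\per(a)\in H_a\otimes F$ be the class of $\ell_a$. Its norm $\|a\|$ is unchanged by extension of $F$. By definition, $\cB_r^{\per}(S)$ consists of the $a\in\cB_r(S)$ with $\|a(s)\|<\omega$ at all rank one geometric points $s$ of $S$.
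\end{construction}

\begin{prop}\label{prop:open}
The subsheaf $\cB_r^{\per}\subset\cB_r$ is open. A point $a\in\cB_r(S)$ lies in it if and only if $\ell_a$ has a reduction $\ell^+$ to $\bD$ which contains $[\tx_0]$ over $Z_a^0$. This reduction is unique.
\end{prop}
\begin{proof}
For a rank one geometric point, the last two assertions follow from \eqref{eq:prim} and the vanishing of $H^0$. This gives the ``if'' part in general. It also gives uniqueness, because membership in $\bD$ is tested at rank one points. By uniqueness and descent, it remains to prove the following. If $s:\Spa(F,F^+)\to S$ is a geometric point and $\|a(s)\|<\omega$, then $\ell^+$ exists over an \'etale neighbourhood of $s$.

We may assume that $s$ is the limit of its affinoid \'etale neighbourhoods $S_i$. Choose affinoid perfectoid $v$-covers
\[U\to Z_a,\qquad U'\to U\times_{Z_a}U,\qquad U''\to U\times_{Z_a}Z_a^0\]
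such that $\ell_a$ has a section $l$ over $U$. Let $c=\delta l\in\cO(U')$ be its coboundary, and put $b=l-[\tx_0]\in\cO(U'')$. A subscript $s$ will denote base change to $\Spa(F,\cO_F)$.

The almost acyclicity of $\cO^+$ gives $H^1_v(U_s,\bD)=0$. So the reduction over $s$ has a section $l-h$ with $h\in\cO(U_s)$. Then $c-\delta h$ and $b-h$ have supremum norm less than $\omega$ on $U'_s$ and $U''_s$. The ring $\cO(U_s)$ is the completion of $\varinjlim_i\cO(U_{S_i})$ for the infimum of the supremum norms, and similarly for $U'$ and $U''$. So for large $i$ there is $h_i\in\cO(U_{S_i})$ satisfying the same two inequalities over $S_i$. The $\bD$-orbit of $l-h_i$ descends to the required reduction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
For Item (1): For $z\ne0$, scaling identifies $Z_a$ with $Z_{z\cdot a}$, and $\per(z\cdot a)=z\,\per(a)$. Also $\per(0)=0$. So the open set $\cB_r^{\per}$ is star-shaped and contains $0$. For $a\in\cB_r^{\per}(S)$, Proposition~\ref{prop:open} gives the exponential $\exp_*\ell^+$, with a canonical frame over $\tx_0$. Both are compatible with base change in $S$. Now apply Theorem~\ref{thm:exp}.

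For Item (2): Call a lift \emph{integral} if it comes from a logarithmic $A_{\inf,K}(U)$-point of the lifted model. Integral lifts exist locally \cite[Cor.~2.10]{LMNQW}. Let $\xi_K$ generate the kernel of $A_{\inf,K}\to\cO_C$, and let $\delta_K\in C$ be the reduction of $t/\xi_K$. For two integral lifts and a logarithmic coordinate $T$, we have $\ty^*T/\tx^*T\in1+\xi_KA_{\inf,K}(U)$. So $v=v(\tx,\ty)$ maps $\Omega^{1,\log}$ into $\delta_K^{-1}\cO^+$.

With our trivialization of the Tate twist, $\Omega^{1,\log}\{-1\}=\delta_K\Omega^{1,\log}$. Thus $a$ is Hitchin-small if
\[a_i\in\mathfrak m_C(\zeta_p-1)^i\delta_K^i\,H^0(\fX_S,\mathrm{Sym}^i\Omega^{1,\log})\quad\text{for all }i.\]
In that case $|a_i(v)|<\omega^i$, and so $\lambda(v)\in\bD$. The sections $[\tx]$ with $\tx$ integral therefore generate a reduction of $\ell_a$ to $\bD$, which contains $[\tx_0]$. By Proposition~\ref{prop:open}, $a$ is period-small and this reduction is $\ell^+$.

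So $\rho_n(D)$ is glued from the modules $\tx^*D$, for integral $\tx$, by the Taylor series \eqref{eq:taylor}. The same holds for the local system of \cite{LMNQW}. Indeed, by \cite[\S3.1]{LMNQW} an integral lift identifies their period sheaf with a completion of $Q$. Evaluation at the lift identifies the horizontal sections with $\tx^*D$, and two such evaluations are related by Taylor's formula.
\end{proof}

\begin{rmk}
The reduction generated by integral lifts does not use properness. So Theorem~\ref{thm:exp} also recovers \cite[Th.~1.1]{LMNQW} for non-proper $X$.
\end{rmk}

\begin{exam}\label{exam:tate}
Let $X=\Gm/p^{3\bZ}$ and $\wX=\Gm/([p^\flat]^3u)^{\bZ}$, with $u\in1+\xi A_{\inf}$, where $\xi$ generates the kernel of $A_{\inf}\to\cO_C$. This comes from a lifting of the standard semi-stable model. Write $a=\prod_k(\Theta-z_k\dlog T)$. The reduction of $t/\xi$ has absolute value $\omega$, so the Hitchin-small locus is $\max|z_k|<\omega^2$.

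The space $Z_a$ is a disjoint union of copies of $X$. The lift $T\mapsto[T^\flat]$ is defined on the cover $\varprojlim_{T\mapsto T^p}\Gm\to X$, whose group is $\bZ_p\times\bZ$. On the copy indexed by $z_k$, the two generators move this section of $\ell_a$ by $z_k$ and by $-\kappa z_k$, where $\kappa$ is the reduction of $t^{-1}\log u$. Hence
\[\|a\|=\max(1,|\kappa|)\cdot\max_k|z_k|.\]
For $u=1$, the period-small locus is $\max|z_k|<\omega$. For $u=1+\xi$ it equals the Hitchin-small locus. So, by Theorem~\ref{thm:max}, the pointed correspondence of \cite{LMNQW} admits no uniform improvement of the exponent $\frac1{p-1}$.
\end{exam}

To go beyond $\cB_r^{\per}$ we need other exponentials.

\begin{construction}\label{con:chi}
Let $a\in\cB_r(F)$ be a geometric point. Choose a basis $h_j$ of $H_a$, viewed as pointed $\bZ_p$-torsors. Write $\per(a)=\sum_jh_j\otimes c_j$. Then $\ell_a$ is uniquely isomorphic, as a pointed torsor, to the sum of the pushouts of the $h_j$ along $c_j:\bZ_p\to\cO$.

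Let $S$ lie over $F$, let $z\in\cO(S)^\times$, and let $\chi=\sum_jh_j\otimes\chi_j\in H_a\otimes\hG(S)$ satisfy $\log\chi=z\,\per(a)$. The product $\cP_\chi$ of the pushouts of the $h_j$ along $\chi_j:\bZ_p\to\hG$ is then an exponential of $z\cdot a$, with a frame over $\tx_0$. Since $\log:\hG(F)\to F$ is surjective, \emph{every $a\in\cB_r(F)$ has an exponential}.
\end{construction}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:max}}]
Let $\Phi$ be the given morphism. After extending $C$, let $a\in\cU(C)$ be the invariant of a regular Higgs bundle $(E,\theta)$. Let $\Delta'$ be the connected component of $(0,1)$ in
\[\{(z,\chi)\in\Delta\times(H_a\otimes\hG):\ \log\chi=z\,\per(a)\}.\]
It is finite \'etale over $\Delta$. If its degree is $1$, then $\exp(z\,\per(a))$ converges on $\Delta$, so $\|a\|<\omega$. We suppose that the degree is larger, and derive a contradiction.

Let $\Delta^*\subset\Delta'$ be the smooth connected curve where $z\ne0$. As $\cU$ is star-shaped, $\bL=\Phi(E,z\theta)$ is a $v$-bundle on $X\times\Delta$. Apply $\rho_{\cP_\chi}^{-1}$ to $\bL$ over all perfectoid $S\to\Delta^*$. The results descend to a $v$-bundle $\cE$ on $X\times\Delta^*$, with a Higgs field $\vartheta$ along $X$. The pointings give an isomorphism $\phi:x_0^*E\otimes\cO_{\Delta^*}\to x_0^*\cE$.

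On a punctured neighbourhood $N$ of $(0,1)$ we have $\chi=\exp(z\,\per(a))$, so $\cP_\chi=\exp_*\ell^+$ with its canonical frame. After shrinking $N$, the hypothesis on $\Phi$ gives an isomorphism $(E,z\theta)\cong(\cE,\vartheta)$ on $X\times N$ which induces $\phi$. By Theorem~\ref{thm:heuer}(3), $\cE$ is therefore analytic on all of $X\times\Delta^*$.

By Kiehl's theorem, the Higgs morphisms $(E,z\theta)\to(\cE,\vartheta)$ form a coherent sheaf on $\Delta^*$. Consider the cokernel of its restriction map to $x_0$. The class of $\phi$ in this cokernel vanishes on $N$. So its support is a proper Zariski closed subset of $\Delta^*$, and is countable. The same holds for $\phi^{-1}$. Choose $z\in\cO_C\setminus\{0\}$ whose fibre in $\Delta'$ avoids both sets.

At each point $(z,\chi)$ of this fibre, $\phi$ and $\phi^{-1}$ extend to Higgs morphisms on $X$. The determinant of their composite is a constant, equal to $1$ at $x_0$. So they are isomorphisms. Thus $\rho_{\cP_\chi}(E,z\theta)\cong\bL_z$, compatibly with the pointings.

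Take two points $\chi\ne\chi'$ of the fibre. Then $\zeta=\chi'/\chi$ is a non-zero element of $H_a\otimes\mu_{p^m}\subset H^1_{\et}(Z_a,Z_a^0;\mu_{p^m})$ for some $m$. By Remark~\ref{rmk:twist}, there is an isomorphism of Higgs bundles $E\cong E\otimes\zeta$ which at $x_0$ is given by the pointing of $\zeta$. Since $E$ is regular, it yields a generator $s$ of the line bundle attached to $\zeta$ on the reduced space $Z_a$, equal to the pointing on $Z_a^0$. The function $s^{p^m}$ is locally constant, because $Z_a$ is proper, and it equals $1$ on $Z_a^0$. By Lemma~\ref{lem:spectral}(3) it equals $1$ everywhere. So $s$ trivializes the pointed torsor $\zeta$, a contradiction.

Finally, every Higgs line bundle is regular. On a curve, every $a$ is the invariant of the direct image of the structure sheaf of its spectral curve. This gives the last assertion.
\end{proof}

\section{The whole stacks: Proof of Theorem \ref{thm:whole}}\label{sec:whole}

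\subsection{A Schwarz lemma for $v$-bundles}
Families of $t$-connections have parameters in $\bB$ rather than in $\cO$. So we work with the preimage $\wD\subset\bB$ of $\Delta=\cO^+$, and the surjection of $v$-sheaves $s:\wD\to\Delta$. The next lemma adapts Heuer's use of the sheaf $\Gm/\hG$ in \cite{Heu1}.

\begin{lem}\label{lem:contract}
\begin{enumerate}
\item Every $\bZ$-torsor on $\wD$ is trivial.
\item Let $Y$ be a rigid space and $L$ a $v$-line bundle on $Y\times\wD$ which is trivial on $Y\times\{0\}$. Then $L$ is induced from a $\hG$-torsor.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\bI=\Spa C\langle w^{1/p^\infty}\rangle$. The map $c:\bI\times\wD\to\wD$, $(w,b)\mapsto[w^\flat]b$, is zero at $w=0$ and is the identity at $w=1$.

Let $U$ be strictly totally disconnected. We claim that $\bZ$-torsors and $v$-line bundles on $\bI\times U$ are trivial. The former are \'etale, and the latter are invertible modules \cite[Th.~3.5.8]{KL}. Both kinds of objects, and their triviality, descend through cofiltered limits of affinoids: use \cite[Prop.~14.9]{Sch3} for torsors, and approximation of idempotent matrices and generators for modules. So we may replace $U$ by a connected component, and $\bI$ by an ordinary closed disc. The claim now holds because this disc has a contractible Berkovich space and its ring is a principal ideal domain.

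For Item (1): Given a torsor and a map $U\to\wD$, pull the torsor back along $c$. Its sections over $\bI\times U$ restrict bijectively to $w=0$ and to $w=1$. This identifies the torsor with the pullback of its fibre at $0$.

For Item (2): A unit $f$ on $\bI\times U$ with $f(0)=1$ lies in $\hG$. Indeed, over a field the Gauss norm is multiplicative, and the units of $k[w^{1/p^\infty}]$ are constant for any field $k$. Now let $U\to Y\times\wD$. Consider the generators of $c^*L$ on $\bI\times U$ which extend a fixed trivialization of $L|_{Y\times\{0\}}$. Their values at $w=1$ lie in a single $\hG(U)$-orbit. These orbits are functorial in $U$, so they define a reduction of $L$ to $\hG$.
\end{proof}

Let $Y$ be a smooth projective connected curve and $H=H^1_{\et}(Y,\bZ_p)$. We have the surjection $\HT:H\otimes C\to H^0(Y,\Omega^1)$. Let $\eta:\Delta\to H^0(Y,\Omega^1)$ be an analytic map.

\begin{prop}\label{prop:rankone}
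Suppose that $L$ is a $v$-line bundle on $Y\times\wD$ with $\theta_L=\eta(s)$. Then there is an analytic map $\chi:\Delta\to H\otimes\hG$ with $\chi(0)=1$ and $\HT(\log\chi)=\eta-\eta(0)$. In particular, $\eta'(0)\in\HT(H\otimes\cO_C)$.
\end{prop}
\begin{proof}
Divide $L$ by the pullback of $L|_{Y\times\{0\}}$. By Lemma~\ref{lem:contract}(2), the result comes from a $\hG$-torsor. Let $f:Y\to\Spa C$ be the structure map. On $\Perfd$ we have $f_*\cO=\cO$, $R^1f_*\mup=H\otimes\mup$ and $R^1f_*\cO=H\otimes\cO$. So \eqref{eq:log} gives $R^1f_*\hG=H\otimes\hG$, as in \cite{Heu2}. We obtain $\chi:\wD\to H\otimes\hG$ with $\HT(\log\chi)=\eta(s)-\eta(0)$. Dividing by $\chi(0)$, we may assume $\chi(0)=1$.

Let $b,b'\in\wD(U)$ with $s(b)=s(b')$. Then $w\mapsto b+[w^\flat](b'-b)$ maps the whole perfectoid affine line over $U$ into $\wD$. A bounded function $\sum_\alpha a_\alpha w^\alpha$ on this line is constant. So $\chi(b)=\chi(b')$, and $\chi$ descends to $\Delta$. Its coordinates are power series with coefficients in $\cO_C$, and $\eta'(0)=\HT(\chi'(0))$.
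\end{proof}

\begin{lem}\label{lem:extend}
Let $\Sigma\subset Y(C)$ be finite. Every $v$-line bundle $L$ on $(Y\setminus\Sigma)\times\wD$ with $\theta_L=\eta(s)$ extends to $Y\times\wD$.
\end{lem}
\begin{proof}
Any extension has Higgs field $\eta(s)$ and has no non-trivial automorphisms as an extension. So the extensions form a $v$-sheaf on $\wD$. The group $\bZ^\Sigma$ acts on it by twisting with divisors. By Lemma~\ref{lem:contract}(1), it suffices to show that this sheaf is a torsor.

Let $U\to\wD$ be strictly totally disconnected. The map $\HT\circ\log:H\otimes\hG(U)\to H^0(Y_U,\Omega^1)$ is surjective. So some $v$-line bundle on $Y_U$ has Higgs field $\eta(s)$. After dividing by it, $L$ and all its extensions over $U$ are analytic (Theorem~\ref{thm:heuer}(2)). Identify a neighbourhood of a point of $\Sigma$ with $\Delta$, with coordinate $T$. We must prove two statements about $(\Delta\setminus\{0\})\times U$: every line bundle is trivial, and every unit is $T^j$ times a unit on $\Delta\times U$, with $j:U\to\bZ$ locally constant.

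Let $A_k=\{|p|^k\le|T|\le1\}\times U$. A unit on $A_k$ has a dominant monomial at each point of $U$, whose exponent $j$ is locally constant. So it equals $cT^j(1+h)$, with $c\in\cO(U)^\times$ and $\|h\|<1$. Splitting $h$ into its non-negative and negative parts, and iterating, gives a unique factorization
\[T^jf_+f_-,\qquad f_+\in\cO(\Delta\times U)^\times,\qquad f_-=1+\sum_{i>0}b_i(p^k/T)^i,\quad\|b_i\|<1.\]
For $l\le k$ we have $\|f_--1\|\le|p|^{k-l}$ on $A_l$. For a unit on $\bigcup_kA_k$, the factor $f_-$ is independent of $k$, so it is $1$. This proves the statement about units.

A line bundle is trivial on each $A_k$. As in Lemma~\ref{lem:contract}, this reduces to a closed annulus over a field, whose ring is a principal ideal domain. Choose generators $e_k$. Modifying them inductively by factors $T^jf_+$, we may assume that $f_k=e_{k+1}/e_k$ is of the form $f_-$ on $A_k$. The product $\prod_{l\ge k}f_l$ converges on $A_k$, and the generators $e_k\prod_{l\ge k}f_l$ glue.
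\end{proof}

\begin{prop}[Schwarz lemma]\label{prop:schwarz}
Let $X$ be projective and $0\ne a\in\cA_r(C)$. There is a constant $c(a)$ with the following property. If $z\in\cO(\Delta)^\times$, and some $v$-bundle $\bL$ on $X\times\wD$ has invariant $z(s)\cdot a$, then $|z'(0)|\le c(a)$.
\end{prop}
\begin{proof}
Choose a smooth projective connected curve $Y\to X$ on which the pullback of $a$ is non-zero. After passing to a finite cover, this pullback is $\prod_k(\Theta-\lambda_k)$ for rational $1$-forms $\lambda_k$. They are regular, being roots of a monic polynomial. Say $\lambda_1\ne0$, and let $m$ be its multiplicity. Let $\Sigma$ be the set of zeros of the non-zero forms among the $\lambda_1-\lambda_k$.

Over $(Y\setminus\Sigma)\times\wD$, the generalized eigenspace of $\theta_{\bL}$ for $z(s)\lambda_1$ is a direct summand of rank $m$. Its determinant has Higgs field $mz(s)\lambda_1$. By Lemma~\ref{lem:extend} and Proposition~\ref{prop:rankone}, the form $mz'(0)\lambda_1$ lies in the bounded set $\HT(H\otimes\cO_C)$.
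\end{proof}

\subsection{Algebraic families of $t$-connections}
Assume that $\wX$ is a smooth projective $B$-scheme. By GAGA and Grothendieck's existence theorem, $t$-connections over a geometric point are algebraic.

\begin{lem}\label{lem:spread}
Let $k$ be an algebraically closed field of characteristic $0$, and $\mathcal X$ a smooth projective $k[[t]]$-scheme. Let $\Lambda\supset k[[t]]$ be a discrete valuation ring with uniformizer $t$, and let $1\le n\le\infty$. Every $t$-connection on $\mathcal X\otimes\Lambda/t^n$ descends to $\mathcal X\otimes\wA/t^n$, for some smooth $k[[t]]$-algebra $\wA$ with a map to $\Lambda$. If its invariant is non-zero, then $\mathcal X/t^n$ has a $t$-connection of the same rank with non-zero invariant.
\end{lem}
\begin{proof}
The map $k[[t]]\to\Lambda$ is regular. By the theorem of N\'eron and Popescu \cite[Tag 07GC]{Sta}, $\Lambda$ is a filtered colimit of smooth $k[[t]]$-algebras. This gives the first assertion. For the second, choose a $k$-point of $\wA/t$ at which the invariant is non-zero, and lift it by Hensel's lemma.
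\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:whole}}]
Let $J_n\subset\cA_r(C)$ be the set of invariants of objects of $\LS_r(X,\bB_n)(C)$. By Construction~\ref{con:chi} and Theorem~\ref{thm:exp}, it is also the set of invariants of objects of $\MIC_r(\wX_n)(C)$, for \emph{any} lifting $\wX$. Condition (3) says that $J_n=\{0\}$, so it is independent of $\wX$.

Choose an isomorphism of abstract rings $B\cong C[[t]]$ which fixes $t$ and lifts the identity of $C$. Then $X\otimes_CC[[t]]$ is another lifting. Let $\nabla$ be a $t$-connection on it modulo $t^n$, and let $z\in C^\times$. Substituting $t/z$ for $t$ in $z\nabla$ gives a $t$-connection whose Higgs field is multiplied by $z$. Hence $J_n$ is stable under $C^\times$.

The implication (1)$\Rightarrow$(2) is trivial.

For (2)$\Rightarrow$(3): Suppose that $0\ne a\in J_n$. Choose a countable algebraically closed field $k\subset C$ such that $\wX$ is defined over $k[[t]]$ and $a$ over $k$. Choose $z\in C\setminus k$. Then $z\cdot a\in J_n$, so it is the invariant of a $t$-connection on $\wX_n$. Descend this connection along $\wA\to C[[t]]$, as in Lemma~\ref{lem:spread}. We may assume that the image $A_0$ of $\wA$ in $C$ contains $z$. Over $A_0$, the invariant is $z\cdot a$.

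As $z$ is transcendental over $k$, it defines a non-constant function on the variety $\Spec(A_0\otimes_kC)$. Choose a smooth curve mapping to this variety on which $z$ is non-constant. Near a pole of $z$ on its compactification, there is an analytic coordinate $u$ with $z=u^{-e}$ and $e\ge1$. For small $u_0\in C^\times$, the disc $u=u_0(1+ps)$, $|s|\le1$, gives a $k$-algebra map $A_0\to C\langle s\rangle$. The image of $z$ is a unit, and
\[|z'(0)|=|ep|\,|u_0|^{-e}.\]

By smoothness, $\wA\to C\langle s\rangle$ lifts to a $k[[t]]$-algebra map $\wA\to\varprojlim_m(B/t^m)\langle s\rangle$. Each $b\in\wD(U)$ is power-bounded in every $\bB_m(U)$. So evaluation at $s=b$ gives a map $\wA\to\bB(U)$. We obtain a morphism $\wD\to\MIC_r(\wX_n)$ with invariant $z(s)\cdot a$. Applying (2) and reducing modulo $t$, we get a $v$-bundle on $X\times\wD$ with this invariant. For $u_0$ small enough, this contradicts Proposition~\ref{prop:schwarz}.

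For (3)$\Rightarrow$(1): Apply Lemma~\ref{lem:spread} to $C[[t]]=B\subset\bB(F)$. It shows that every object of $\MIC_r(\wX_n)(F)$ has invariant $0$, for every geometric point $F$. By Construction~\ref{con:chi} and Theorem~\ref{thm:exp}, the same holds for $\LS_r(X,\bB_n)(F)$. So both stacks lie over $0\in\cB_r^{\per}$, and Theorem~\ref{thm:main} applies.

It remains to treat (4). Write $X=X_k\otimes_kC$ with $k$ countable and algebraically closed, and embed $k$ in $\bC$. Simpson's moduli space $M_{\dR}$ is a $k$-scheme of finite type. Its points over any algebraically closed extension are the semisimple flat bundles of rank $r$ \cite{Sim}. So (4) says that $M_{\dR}$ is finite.

For (3)$\Rightarrow$(4): Suppose that $M_{\dR}$ is not finite. Then the character variety of $X_{\bC}$ is affine of positive dimension, hence not compact. It is homeomorphic to the moduli space of polystable Higgs bundles with vanishing Chern classes, whose Hitchin map is proper \cite[II, Th.~6.11 and 7.18]{Sim}. So one such Higgs bundle has non-zero invariant. Its harmonic metric gives the holomorphic family of $t$-connections $(\bar\partial+t\theta^*,\,t\partial+\theta)$, for $t\in\bC$. Completing at $t=0$ gives a $t$-connection on $X_k\otimes\bC[[t]]$ with non-zero invariant. By Lemma~\ref{lem:spread} there is one on $X_k\otimes k[[t]]$, hence on $X\otimes C[[t]]$. Thus $J_n\supset J_\infty\ne\{0\}$.

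For (4)$\Rightarrow$(3) when $n=\infty$: Let $(D,\nabla)$ be a $t$-connection of rank $r$ on $X\otimes C[[t]]$. Since $M_{\dR}$ is finite, every irreducible flat bundle of rank at most $r$ over an algebraic closure of $C((t))$ is defined over $C$; one sees this by adding trivial summands. So over some $C((t^{1/m}))$, the flat bundle $(D[1/t],t^{-1}\nabla)$ has a filtration whose graded pieces are defined over $C$.

Let $O$ be the discrete valuation ring of $X\otimes C[[t^{1/m}]]$ at the generic point of the special fibre. Let $\partial$ be a rational vector field on $X$. Each graded piece has an $O$-lattice on which $\nabla_\partial$ is divisible by $t$. So the powers of $\nabla_\partial$ tend to $0$ on every lattice in it, and therefore on $D\otimes O$. Hence the Higgs field of $D/t$ is nilpotent at the generic point of $X$, and $J_\infty=\{0\}$.
\end{proof}

\section{A larger locus for curves: Proof of Theorem \ref{thm:curve}}\label{sec:curve}
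When $n=1$, the twist in Remark~\ref{rmk:twist} depends only on the line bundle attached to $\zeta$. So local equivalences can be glued even when the local exponentials cannot.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:curve}}]
Let $\cZ\subset T^*X$ be the closed disc bundle of radius $|p|^\varepsilon\omega$ for the lattice $\Omega^{1,\log}$. As $\Omega^{1,\log}\{-1\}=(\zeta_p-1)\Omega^{1,\log}$, we have $Z_a\subset\cZ_S$ for all $a$ in the given locus. By Cayley--Hamilton, Higgs bundles with such an invariant are modules over the functions on $\cZ$.

Subdividing the edges of the dual graph does not change $\cZ$. So we may assume that $\fX$ has a Zariski cover by opens $\fU_i$, whose generic fibres $U_i$ carry a unit $T_i$ such that $\dlog T_i$ generates $\Omega^{1,\log}$. We may also assume that each node lies in only one $\fU_i$. Lift $T_i$ to $\wX$. Two lifts of a point of the form $T_i\mapsto[T_i^\flat]$ differ by a tangent vector in $\bZ_p\cdot T_i\,\partial/\partial T_i$. So these lifts generate a reduction of $\ell$ to $\bD$ on $\cZ|_{U_i}$. Let $\cP_i$ be the resulting $\hG$-torsor, and $L_i$ the associated $v$-line bundle. On overlaps, $\cP_i=\cP_j\otimes\zeta_{ij}$ for a $\mup$-torsor $\zeta_{ij}$. Thus $L_i\otimes L_j^{-1}$ is the analytic line bundle attached to $\zeta_{ij}$.

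For $i\ne j$, the space $\cZ|_{U_i\cap U_j}$ is the generic fibre of the smooth formal scheme $(\fU_i\cap\fU_j)\times\widehat{\mathbb A}^1$. A line bundle on the generic fibre of a smooth formal scheme extends to it \cite[Lem.~6.2.4]{Lut}. The reduction of the extension is pulled back from the smooth base curve, by homotopy invariance of the Picard group. A trivialization of the reduction lifts over affine opens. Hence $L_i\cong L_j$ Zariski locally on $\fX$.

The $v$-line bundles on $\cZ$ which are isomorphic to the $L_i$ locally on $\fX$ therefore form a gerbe on $\fX_{\mathrm{Zar}}$, banded by an abelian sheaf. The underlying space of $\fX$ is noetherian of dimension $1$, so $H^2$ vanishes and the gerbe has a global object. After refining the cover, we get trivializations of the $L_i\otimes L_j^{-1}$ which satisfy the cocycle relation. By Remark~\ref{rmk:twist}, they give isomorphisms $\rho_{\cP_i}\cong\rho_{\cP_j}$ on overlaps. These satisfy the cocycle relation and are compatible with base change in $S$. So the equivalences $\rho_{\cP_i}$ of Theorem~\ref{thm:exp} glue to the required equivalence.

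Finally, let $X$ be a Tate curve, $r=1$ and $\varepsilon=0$. An equivalence would send the family $(\cO,(\zeta_p-1)s\dlog T)$, $s\in\Delta$, to a $v$-line bundle with the same Higgs field. As in Example~\ref{exam:tate}, $H^1_{\et}(X,\bZ_p)=\Hom(\bZ_p\times\bZ,\bZ_p)$. If $\gamma$ generates the first factor, then $\HT(h)=h(\gamma)\dlog T$. Proposition~\ref{prop:rankone} would give $\chi(\gamma):\Delta\to\hG$, equal to $1$ at $0$ and with logarithm $(\zeta_p-1)s$. This is impossible, because $\exp((\zeta_p-1)s)$ does not converge on $\Delta$.
\end{proof}

\begin{thebibliography}{LMNQW}
\bibitem[AGT]{AGT} A. Abbes, M. Gros, T. Tsuji, \emph{The $p$-adic Simpson correspondence}, Ann. of Math. Studies 193, 2016.
\bibitem[AHLB]{AHLB} J. Ansch\"utz, B. Heuer, A.-C. Le Bras, \emph{The small $p$-adic Simpson correspondence in terms of moduli spaces}, arXiv:2312.07554.
\bibitem[Bha]{Bha} B. Bhatt, \emph{Non-abelian $p$-adic Hodge theory and stacks}, arXiv:2611.13877.
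\bibitem[BMS]{BMS} B. Bhatt, M. Morrow, P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).
\bibitem[CLWYZ]{CLWYZ} Z. Chen, R. Liu, Y. Wang, J. Yu, X. Zhu, \emph{A $p$-adic Riemann--Hilbert correspondence over Robba rings}, arXiv:2610.21065.
\bibitem[CN]{CN} T.-H. Chen, B. C. Ng\^o, \emph{On the Hitchin morphism for higher-dimensional varieties}, Duke Math. J. 169 (2020).
\bibitem[Fal]{Fal} G. Faltings, \emph{A $p$-adic Simpson correspondence}, Adv. Math. 198 (2005).
\bibitem[Heu1]{Heu1} B. Heuer, \emph{Line bundles on rigid spaces in the $v$-topology}, arXiv:2012.07918.
\bibitem[Heu2]{Heu2} B. Heuer, \emph{A geometric $p$-adic Simpson correspondence in rank one}, arXiv:2207.13657.
\bibitem[Heu3]{Heu3} B. Heuer, \emph{Moduli spaces in $p$-adic non-abelian Hodge theory}, arXiv:2207.13819.
\bibitem[Heu4]{Heu4} B. Heuer, \emph{A $p$-adic Simpson correspondence for smooth proper rigid varieties}, arXiv:2307.01303.
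\bibitem[HX]{HX} B. Heuer, D. Xu, \emph{$p$-adic non-abelian Hodge theory for curves via moduli stacks}, arXiv:2402.01365.
\bibitem[KL]{KL} K. Kedlaya, R. Liu, \emph{Relative $p$-adic Hodge theory, II: Imperfect period rings}, arXiv:1602.06899.
\bibitem[LMNQ]{LMNQ} Y. Liu, C. Ma, X. Nie, X. Qu, \emph{A stacky nilpotent $p$-adic Riemann--Hilbert correspondence}, arXiv:2411.10165.
\bibitem[LMNQW]{LMNQW} Y. Liu, C. Ma, X. Nie, X. Qu, Y. Wang, \emph{A stacky $p$-adic Riemann--Hilbert correspondence on Hitchin-small locus}, arXiv:2409.08785.
\bibitem[LZ]{LZ} R. Liu, X. Zhu, \emph{Rigidity and a Riemann--Hilbert correspondence for $p$-adic local systems}, Invent. Math. 207 (2017).
\bibitem[L\"ut]{Lut} W. L\"utkebohmert, \emph{Rigid geometry of curves and their Jacobians}, Springer, 2016.
\bibitem[Sch1]{Sch1} P. Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013).
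\bibitem[Sch2]{Sch2} P. Scholze, \emph{Perfectoid spaces: a survey}, Current Developments in Mathematics 2012.
\bibitem[Sch3]{Sch3} P. Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.
\bibitem[Sim]{Sim} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I, II}, Publ. Math. IH\'ES 79, 80 (1994).
\bibitem[Sta]{Sta} The Stacks Project Authors, \emph{The Stacks Project}.
\bibitem[SW]{SW} M. Sheng, Y. Wang, \emph{The small $p$-adic Simpson correspondence in the semi-stable reduction case}, arXiv:2410.09685.
\bibitem[Yu]{Yu} J. Yu, \emph{On smooth adic spaces over $\bB_{\dR}^+$ and sheafified $p$-adic Riemann--Hilbert correspondence}, arXiv:2403.01363.
\end{thebibliography}

\end{document}
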